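\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\hLie}{\widehat{\mathbf{Lie}}}
\newcommand{\LieGrpd}{\mathbf{LieGrpd}}
\newcommand{\SingLieGrpd}{\mathbf{SingLieGrpd}}
\newcommand{\LieAlg}{\mathbf{LieAlg}}
\newcommand{\QUED}{\mathbf{QUED}}
\newcommand{\grpd}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}

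\title[Diffeological integration via Maurer--Cartan forms]{On the diffeological integration of Lie algebroids via Maurer--Cartan forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lie algebroid need not come from a Lie groupoid. Villatoro proved that the Lie functor extends to a class of diffeological groupoids, the singular Lie groupoids, and that every Lie algebroid is the algebroid of its \v{S}evera--Weinstein groupoid. We give short, self-contained proofs of both theorems by working directly with the right Maurer--Cartan form. The tools are the inverse function theorem, ordinary differential equations and Cartan's formula. No local groupoids, Banach foliations or monodromy groups are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Differentiation of Lie groupoids is a functor
\[ \Lie\colon \LieGrpd\to\LieAlg, \]
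and some Lie algebroids are not in its essential image \cite{AM}. Every Lie algebroid $A$ nevertheless has a candidate integration, the \v{S}evera--Weinstein groupoid $\Pi_1(A)$ of $A$-paths modulo homotopy \cite{CaF,Sev,CF}. Crainic and Fernandes \cite{CF} determined when it is a Lie groupoid. Villatoro \cite{V} introduced a category $\SingLieGrpd$ of diffeological groupoids, called singular Lie groupoids, which contains every $\Pi_1(A)$ and whose objects can still be differentiated.

\subsection{Main question}

The argument of \cite{V}, which is the only one we know, passes through local Lie groupoids. To differentiate, it lifts the division map to a chart, verifies the axioms of a local groupoid, proves that the result is unique and functorial, and glues using the equivalence between local Lie groupoids and Lie algebroids \cite{CMS}. To treat $\Pi_1(A)$, it imports three results from \cite{CF}: the foliation of the Banach manifold of $A$-paths, the local groupoid structure on a transversal, and the countability of the monodromy groups. We ask whether one can dispense with all of this and differentiate a singular Lie groupoid as one differentiates a Lie groupoid.

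\subsection{Our solution}

One can, and this gives direct proofs of the two main theorems of \cite{V}.

\begin{theorem}\label{thm:functor}
The classical functor $\Lie$ is the restriction to $\LieGrpd$ of a functor
\[ \hLie\colon\SingLieGrpd\to\LieAlg . \]
\end{theorem}

\begin{theorem}\label{thm:weinstein}
For every Lie algebroid $A\to M$, the diffeological groupoid $\Pi_1(A)\grpd M$ is a singular Lie groupoid, and there is a canonical isomorphism $\hLie(\Pi_1(A))\cong A$.
\end{theorem}

The definitions are those of \cite{V}, and our functor is naturally isomorphic to the one constructed there (Remark~\ref{rem:compare}). The auxiliary theory of singular \emph{local} groupoids developed in \cite{V} is neither used nor reproved.

\subsection{Methods and outline}

Both proofs rest on one principle: \emph{a curve in a source fiber has a well-defined velocity}, although an arbitrary curve in the groupoid need not have one.

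Section~\ref{sec:defs} recalls the definitions. In Section~\ref{sec:diff} we deduce the principle from the axioms of a singular Lie groupoid, by lifting the single map $(g,h,k)\mapsto gh\inv k$. The usual construction with right-invariant vector fields then proves Theorem~\ref{thm:functor}.

In Section~\ref{sec:weinstein} we argue in the opposite direction. We use flows of sections to write down coordinates on the space of $A$-paths in which homotopies are just homotopies of paths in a ball. Countably many coordinate changes suffice, and this gives the principle for $\Pi_1(A)$, with velocities taking values in $A$. The axioms of a singular Lie groupoid and the isomorphism of Theorem~\ref{thm:weinstein} both follow.

Beyond basic facts about Lie algebroids, we take two elementary things from the literature: the definition of the groupoid $\Pi_1(A)$ and the flow of a section. Both are stated in Section~\ref{sec:weinstein}.

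\subsection{Related work}

The closest work is of course \cite{V}. The device of dividing two lifts and using that the fibers of a chart are totally disconnected comes from there.

Lemma~\ref{lem:rigid} is an infinitesimal, fiberwise form of the uniqueness axiom for Barre's $Q$-manifolds \cite{Bar}. Belti\c{t}\u{a} and Pelletier \cite{BP} differentiate $Q$-groupoids by right-invariant vector fields, in their study of transitive algebroids. Aintablian and Blohmann \cite{AB} differentiate groupoids in tangent categories, and Miyamoto \cite{Miy} applies this to quotient groups. Those approaches use a tangent bundle of the whole space of arrows, whereas we only construct its vertical part (see Example~\ref{ex:transverse}). From Lemma~\ref{lem:bracket} on, Section~\ref{sec:diff} follows the classical pattern \cite{Mac}.

Variations of $A$-paths, equation \eqref{eq:mc} and the use of flows are due to Crainic and Fernandes \cite{CF}. Our coordinates are explicit charts for their foliation, whose existence we do not assume. The forms $\eta_x$ in their construction are a variant of the realization form of Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS}. Moving these forms along a path amounts to the flow product of Duistermaat and Kolk \cite{DK}, which Joshi and Villatoro \cite{JV} apply to $\Pi_1(A)$. The proof of Lemma~\ref{lem:transitions} adapts the classical argument that a leaf meets a transversal in a countable set. Other finite-dimensional descriptions of $\Pi_1(A)$ were given by Tseng and Zhu \cite{TZ} and by Androulidakis \cite{And}.

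\section*{Notation}

Manifolds are finite-dimensional, Hausdorff and second countable. Anchors are written $\rho$. A morphism of Lie algebroids is a smooth bundle map whose pullback on forms commutes with $d$. We put $I=[0,1]$ and denote time by $\tau$, since $s$ and $t$ are the source and target.

\section{Quasi-\'etale spaces and groupoids}\label{sec:defs}

We refer to \cite{IZ} for diffeology. A smooth map $f\colon X\to Y$ is a \emph{local subduction} if, whenever $\phi$ is a plot of $Y$ and $\phi(u)=f(x)$, there is a smooth lift of $\phi$ near $u$ which sends $u$ to $x$. We call it a lift \emph{through $x$}. Smooth maps from manifolds to $Y$ can then be lifted in the same way. Local subductions are closed under composition, and between manifolds they are the submersions.

\begin{definition}[\cite{V}]
A \emph{chart} on a diffeological space $X$ is a smooth map $\pi\colon N\to X$ from a manifold such that:
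\begin{enumerate}[(QE1)]
\item $\pi$ is a local subduction;
\item every plot of $N$ with values in one fiber of $\pi$ is locally constant;
\item every smooth map $f$ from an open subset of $N$ to $N$ with $\pi f=\pi$ is a local diffeomorphism.
\end{enumerate}
The space $X$ is \emph{quasi-\'etale} if the images of its charts cover it. Such spaces form a full subcategory $\QUED$ of diffeological spaces.
\end{definition}

The identity of a manifold is a chart, and so is the restriction of a chart to an open set.

\begin{definition}[\cite{V}]
A \emph{$\QUED$-submersion} is a local subduction in $\QUED$ whose fiber product with any morphism exists in $\QUED$, unless it is empty. A \emph{singular Lie groupoid} is a groupoid $\CG\grpd M$ with smooth structure maps such that $M$ is a manifold, $\CG$ is quasi-\'etale, and $s$ and $t$ are $\QUED$-submersions. The morphisms of $\SingLieGrpd$ are the smooth groupoid homomorphisms.
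\end{definition}

\section{Differentiation}\label{sec:diff}

Fix a singular Lie groupoid $\CG\grpd M$. Given a chart $\pi\colon N\to\CG$, we also write $s$ and $t$ for the submersions $s\pi$ and $t\pi$. The foliation $T^sN:=\ker Ts$ is a Lie algebroid over $N$. A curve in $N$ or $\CG$ is \emph{vertical} if $s$ is constant along it. In this section curves are smooth and defined near $0$, and a dot denotes the velocity at $0$.

\subsection{Vertical vectors}

Our first lemma is the key to the construction.

\begin{lemma}\label{lem:rigid}
Suppose $c$ and $c'$ are vertical curves in a chart $\pi\colon N\to\CG$ with $c(0)=c'(0)$ and $\pi c=\pi c'$. Then $\dot c=\dot c'$.
\end{lemma}

\begin{proof}
Put $n=c(0)$ and $w=\dot c'-\dot c$. Then $Tt(w)=0$. On the manifold
\[ \{(p,q,r)\in N^3 : s(p)=s(q),\ t(q)=t(r)\}, \]
let $k$ be a lift through $n$, near $(n,n,n)$, of the map $(p,q,r)\mapsto\pi(p)\pi(q)\inv\pi(r)$. The curves $k(n,c,c)$ and $k(n,c,c')$ lie in the fiber of $\pi$ through $n$, so they are constant by (QE2). Subtracting their velocities gives $Tk(0,0,w)=0$.

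Let $\sigma$ be a local section of $t\colon N\to M$ through $n$, and put
\[ f(r)=k\bigl(\sigma(t(r)),\sigma(t(r)),r\bigr). \]
Then $\pi f=\pi$ and $Tf(w)=Tk(0,0,w)=0$. By (QE3), $w=0$.
\end{proof}

\begin{example}\label{ex:transverse}
Verticality is needed. Consider the bundle of groups $\RR^2/\ZZ\to\RR$ from \cite{V}, where $(v,x)\sim(v+x,x)$ and $s=t=x$. The curves $(0,\eps)$ and $(\eps,\eps)$ in the chart $\RR^2$ have the same image and different velocities.
\end{example}

Let $g=\pi(n)$. A vertical curve $\gamma$ with $\gamma(0)=g$ has a lift through $n$. By Lemma~\ref{lem:rigid}, its velocity $v_n(\gamma)\in T^s_nN$ does not depend on the lift, and every element of $T^s_nN$ arises in this way. If also $g=\pi'(n')$, lift $\pi$ near $n$ through $n'$ to a map $h$. Then $v_{n'}=Th\circ v_n$. Hence the following does not depend on $\pi$ or $n$.

\begin{definition}
Let $T^s_g\CG$ be the set of vertical curves $\gamma$ with $\gamma(0)=g$, where two curves are identified if they have the same $v_n$. Write $\dot\gamma$ for the class of $\gamma$. We give $T^s_g\CG$ the vector space structure for which the bijection
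\[ \pi_*\colon T^s_nN\to T^s_g\CG,\qquad v_n(\gamma)\mapsto\dot\gamma \]
is linear. When $\CG$ is a manifold, we identify $T^s_g\CG$ with $\ker T_gs$ using the identity chart.
\end{definition}

Suppose $F$ is a morphism of singular Lie groupoids or a right translation $R_g\colon s\inv(t(g))\to s\inv(s(g))$. Then $F\pi$, restricted to a fiber of $s\colon N\to M$, lifts locally to a chart of the codomain. The differential of the lift represents the map
\[ F_*\colon\dot\gamma\mapsto(F\gamma)^{\textstyle\cdot}, \]
which is therefore well defined and linear. Clearly $(FF')_*=F_*F'_*$.

\subsection{The Maurer--Cartan form}

Put $A_\CG=\bigsqcup_{x\in M}T^s_{1_x}\CG$. The \emph{Maurer--Cartan form} $\theta$ consists of the isomorphisms
\[ \theta=(R_{g\inv})_*\colon T^s_g\CG\to (A_\CG)_{t(g)} . \]
It satisfies $\theta\circ(R_g)_*=\theta$. In a chart it becomes a fiberwise isomorphism
\[ \theta_N=\theta\circ\pi_*\colon T^sN\to A_\CG \]
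covering $t$. If $e\colon U\to N$ is a local lift of the unit section, then $\pi_*$, which equals $\theta_N$ along $e$, identifies the vector bundle $e^*T^sN$ with $A_\CG|_U$.

\begin{lemma}\label{lem:bundle}
These identifications make $A_\CG$ a smooth vector bundle, and every $\theta_N$ is smooth.
\end{lemma}

\begin{proof}
Let $e\colon U\to N'$ lift the unit section to a chart $\pi'$, and give $A_\CG|_U$ the smooth structure of $e^*T^sN'$. Let $\pi\colon N\to\CG$ be any chart, and let $n\in N$ satisfy $t(n)\in U$. Lift the map $(p,q)\mapsto\pi'(p)\pi(q)$ on $N'\times_MN$, near $(e(t(n)),n)$, through $n$. Call the lift $\mu$.

The map $f(q)=\mu(e(t(q)),q)$ fixes $n$ and satisfies $\pi f=\pi$, so it is invertible near $n$. Replacing $\mu$ by $f\inv\mu$, we may assume that $\mu(e(t(q)),q)=q$. Then
\[ T^s_{e(t(q))}N'\to T^s_qN,\qquad v\mapsto T\mu(v,0_q) \]
represents $(R_{\pi(q)})_*$, so it is the inverse of $\theta_N$ at $q$. It is smooth in $(v,q)$, and hence $\theta_N$ is smooth near $n$.

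Finally, if $e_1$ is a lift of the unit section to $N$, the change of identification from $e_1$ to $e$ is the restriction of $\theta_N$ along $e_1$. It is therefore smooth.
\end{proof}

\begin{lemma}\label{lem:bracket}
There is a Lie algebroid structure on $A_\CG$ for which every $\theta_N$ is a morphism.
\end{lemma}

\begin{proof}
For $\alpha\in\Gamma(A_\CG)$, define $\alpha_N\in\Gamma(T^sN)$ by $\theta_N\circ\alpha_N=\alpha\circ t$. Suppose $n\in N$ and $n'\in N'$ are points of two charts with $t(n)=t(n')$, and put $g=\pi(n)\inv\pi'(n')$. Lift $R_g\pi$ through $n'$. This gives a map $r$, defined near $n$, from the $s$-fiber of $n$ to the $s$-fiber of $n'$. Right invariance of $\theta$ gives $\theta_{N'}\circ Tr=\theta_N$, so $\alpha_N$ and $\alpha_{N'}$ are $r$-related for every $\alpha$. Brackets of related vector fields are related, so $\theta_N([\alpha_N,\beta_N](n))$ depends only on $t(n)$.

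Thus there is a unique section $[\alpha,\beta]$, smooth because each $t\colon N\to M$ is a submersion, such that
\[ [\alpha,\beta]_N=[\alpha_N,\beta_N] \]
in every chart. Define $\rho(\dot\gamma)=(t\gamma)^{\textstyle\cdot}$, so that $\rho\circ\theta_N=Tt$. For $f\in C^\infty(M)$ we have
\[ (f\alpha)_N=(f\circ t)\,\alpha_N,\qquad \alpha_N(f\circ t)=(\rho(\alpha)f)\circ t. \]
The Lie algebroid axioms now follow from the corresponding identities for vector fields. Since the $\alpha_N$ span $T^sN$, the same formulas show that $\theta_N$ is a morphism.
\end{proof}

The next lemma lets us recognize morphisms out of $A_\CG$. It is used in the proofs of both theorems.

\begin{lemma}\label{lem:descent}
Let $E$ be a Lie algebroid and $\psi\colon A_\CG\to E$ a fiberwise linear map. Suppose that every unit lies in the image of a chart $N$ for which $\psi\circ\theta_N$ is a Lie algebroid morphism. Then $\psi$ is a Lie algebroid morphism.
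\end{lemma}

\begin{proof}
Restricting $\psi\circ\theta_N$ along a local lift $e\colon U\to N$ of the unit section shows that $\psi$ is smooth over $U$. For a form $\zeta$ on $E$, we have $\theta_N^*(d\psi^*\zeta-\psi^*d\zeta)=0$. The image of $\theta_N$ contains $A_\CG|_U$, so $d\psi^*\zeta=\psi^*d\zeta$ over $U$.
\end{proof}

\subsection{Construction of the Lie functor}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
Put $\hLie(\CG)=A_\CG$. For a morphism $F\colon\CG\to\CH$, let $\hLie(F)$ be $F_*\colon A_\CG\to A_\CH$. This respects identities and composition.

Around any unit, choose a chart $\pi\colon N\to\CG$ so small that $F\pi$ lifts to a map $\widetilde F\colon N\to N'$ into a chart of $\CH$. Since $FR_g=R_{F(g)}F$, we have
\[ F_*\circ\theta_N=\theta_{N'}\circ T\widetilde F . \]
The map $\widetilde F$ sends $s$-fibers into $s$-fibers, so $T\widetilde F\colon T^sN\to T^sN'$ is a Lie algebroid morphism. By Lemma~\ref{lem:descent}, so is $F_*$.

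For Lie groupoids, use the identity charts. The construction is then the classical one by right-invariant vector fields, on both objects and morphisms.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite{V}, the algebroid of $\CG$ is that of a local Lie groupoid $\widetilde\CG\grpd M$ with a chart $\pi\colon\widetilde\CG\to\CG$ which is a homomorphism near the units. Morphisms are differentiated by lifting them to such charts. Near the units, $\pi$ commutes with right translations, so the right-invariant vector fields of $\widetilde\CG$ are our $\alpha_{\widetilde\CG}$. Hence $\pi_*\colon\Lie(\widetilde\CG)\to A_\CG$ is an isomorphism of Lie algebroids. It is natural because $F_*$ is represented by the differential of any lift of $F$.
\end{remark}

\section{The \v{S}evera--Weinstein groupoid}\label{sec:weinstein}

Fix a Lie algebroid $A\to M$. We work with smooth paths. The same proof applies to paths of class $C^1$, as we check in Section~\ref{sec:C1}.

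\subsection{The fundamental groupoid construction}

An \emph{$A$-path} is a curve $a\colon I\to A$ such that $\rho(a)$ is the velocity of its base path; equivalently, $a\,d\tau\colon TI\to A$ is a morphism. The plots of the set $\CP(A)$ of $A$-paths are the smooth families. We also give $\CP(A)$ the compact-open topology. This topology is second countable, and plots are continuous for it.

A \emph{variation} is a smooth family $a_\eps$ of $A$-paths, indexed by an interval $J$, with a common initial point in $M$. A \emph{complement} of it is a map $b\colon J\times I\to A$ with $b(\eps,0)=0$ such that $a\,d\tau+b\,d\eps\colon T(J\times I)\to A$ is a morphism. In a local frame with structure functions $C^k_{ij}$, any morphism $a\,d\tau+b\,d\eps$ satisfies
\begin{equation}\label{eq:mc}
\partial_\tau b^k=\partial_\eps a^k-\sum_{i,j}C^k_{ij}\,a^ib^j .
\end{equation}
This is a linear differential equation for $b$, so complements are unique. A \emph{homotopy} is a variation that has a complement with $b(\eps,1)=0$ for all $\eps$.

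The groupoid $\CG:=\Pi_1(A)$ is the set of homotopy classes of $A$-paths, with the quotient diffeology \cite{CF,V}. The source and target are the initial and final points. The product $[a][a']$ is represented by $a'$ followed by $a$, each reparametrized by a fixed function that is constant near the endpoints. Units are zero paths, and inversion is reversal. These operations preserve smooth families, so $\CG$ is a diffeological groupoid.

\subsection{Coordinates on the space of paths}

We use the flow of a section \cite[Appendix A]{CF}. If $\beta$ is a section of a Lie algebroid $E$ and $\rho(\beta)$ is complete, then $\beta$ generates a one-parameter group $\varphi_\tau$ of automorphisms of $E$, covering the flow of $\rho(\beta)$, such that
\[ \partial_\tau\varphi_\tau^*=\varphi_\tau^*(d\iota_\beta+\iota_\beta d) \]
on forms.

\begin{lemma}\label{lem:extend}
Let $P$ be a manifold and $\eta\colon TP\to A$ a morphism. Let $\xi_{p,\tau}$ be a smooth family of sections of $A$, indexed by $P\times\RR$ and supported in one compact set. Then $\eta$ extends from $\tau=0$ to a morphism $\omega\colon T(P\times\RR)\to A$, with base map $m$, such that
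\[ \omega(\partial_\tau)=\xi_{p,\tau}(m(p,\tau)). \]
If $\eta$ depends smoothly on a parameter, so does $\omega$.
\end{lemma}

\begin{proof}
The section $\beta=\partial_\tau+\xi$ of the product algebroid $E=TP\times T\RR\times A$ has complete anchor. Define
\[ \Psi\colon T\RR\times E\to E,\qquad \Psi(\lambda\partial_\tau,u)=\varphi_\tau(u)+\lambda\beta . \]
Then $\Psi^*\zeta=\varphi_\tau^*\zeta+d\tau\wedge\varphi_\tau^*\iota_\beta\zeta$, and the formula for $\partial_\tau\varphi_\tau^*$ gives $d\Psi^*\zeta=\Psi^*d\zeta$. So $\Psi$ is a morphism. Let $\omega(v,\lambda\partial_\tau)$ be the $A$-component of $\Psi\bigl(\lambda\partial_\tau,(v,0_0,\eta(v))\bigr)$, where $0_0$ is the zero vector at $0\in\RR$.
\end{proof}

For $v\in T_pP$, put $b(\tau)=\omega(v,0_\tau)$. Since $\rho(b)=\partial_vm$, equation \eqref{eq:mc} becomes
\begin{equation}\label{eq:transport}
\partial_\tau b^k=(\partial_v\xi)^k+\rho(b)(\xi^k)-\sum_{i,j}C^k_{ij}\,\xi^ib^j .
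\end{equation}

Next, extend each $v\in A_x$ to a section $\widehat v$ with $\widehat v(x)=v$, as follows. Choose a locally finite partition of unity $\sum\chi_l^2=1$, with each $\chi_l$ compactly supported in the domain of a frame. Put $\widehat v=\sum_l\chi_l(x)\chi_l\,v_l$, where $v_l$ is the section through $v$ that is constant in the $l$-th frame. Then $\widehat v$ is smooth in $v$ and linear on each fiber. Its support stays in a compact set when $v$ does.

Now fix $x_0\in M$ and a smooth curve $\bar a\colon\RR\to A$ with relatively compact image. Let $B$ be an open Euclidean ball about $0$ in $A_{x_0}$. We apply Lemma~\ref{lem:extend} twice, with $P=B$.

First, take the morphism with constant value $0_x$ and $\xi_{p,\tau}=\widehat p$, and restrict the result to $\tau=1$. This gives morphisms $\eta_x\colon TB\to A$, smooth in $x$. At $p=0$ the base point is $x$, and \eqref{eq:transport} gives $\eta_x(v)=\widehat v(x)$. For $x=x_0$ this is the identity. After shrinking $B$, every $\eta_x$ with $x$ in some open neighborhood $V$ of $x_0$ is therefore a fiberwise isomorphism.

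Second, take $\eta_x$ and $\xi_{p,\tau}=\widehat{\bar a(\tau)}$. This gives morphisms
\[ \omega_x\colon T(B\times\RR)\to A\qquad(x\in V), \]
with base maps $m_x$. Now \eqref{eq:transport} is homogeneous in $b$, so $v\mapsto\omega_x(v,0_\tau)$ is an isomorphism on $T_pB$ for all $p$ and $\tau$.

For $x\in V$ and a smooth path $c\colon I\to B$ with $c(0)=0$, we obtain an $A$-path starting at $x$:
\[ a_{x,c}(\tau)=\omega_x(\dot c(\tau),\partial_\tau). \]
We call the set $U$ of these paths a \emph{box}. Every $A$-path $a$ lies in a box. Indeed, let $x_0$ be its initial point and let $\bar a$ extend $a$. Then $m_{x_0}(0,\cdot)$ and the base path of $a$ are integral curves of $\rho(\xi)$ from $x_0$, so $a=a_{x_0,0}$.

\begin{lemma}\label{lem:box}
The box $U$ is open in $\CP(A)$. The map $(x,c)\mapsto a_{x,c}$ is a homeomorphism onto $U$ when the paths $c$ are given the norm $\sup|\dot c|$. Both this map and its inverse preserve smooth families.
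\end{lemma}

\begin{proof}
Given an $A$-path $a$ starting at $x\in V$, consider the initial value problem
\begin{equation}\label{eq:lift}
\omega_x(\dot c,\partial_\tau)=\widehat{a(\tau)}\bigl(m_x(c,\tau)\bigr),\qquad c(0)=0 .
\end{equation}
Solving for $\dot c$ puts it in the form $\dot c=f(x,a(\tau),c,\tau)$ with $f$ smooth. If $a=a_{x,c}$, then $c$ is a solution. Conversely, let $c\colon I\to B$ be a solution. Then $m_x(c(\tau),\tau)$ and the base path of $a$ are integral curves from $x$ of the time-dependent vector field $\rho(\widehat{a(\tau)})$. They coincide, so $a=a_{x,c}$.

Thus $U$ consists of the paths for which \eqref{eq:lift} has a solution on all of $I$, and this solution is the coordinate $c$. The claims follow from the continuous and smooth dependence of solutions on parameters.
\end{proof}

To a box we attach the manifold $N=V\times B$ and three smooth maps:
\begin{align*}
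\Phi&\colon U\to N, & \Phi(a_{x,c})&=(x,c(1)),\\
\pi&\colon N\to\CG, & \pi(x,p)&=[a_{x,\,\tau\mapsto\tau p}],\\
\nu&\colon T^sN=V\times TB\to A, & \nu(x,v)&=\omega_x(v,0_1).
\end{align*}
Here $s=s\pi$ is the projection to $V$. The map $\nu$ is a fiberwise isomorphism covering $t\pi$. It is a Lie algebroid morphism because it is one on each $s$-fiber.

Let $a_\eps=a_{x,c_\eps}$ be a variation in $U$. Pulling $\omega_x$ back along $(\eps,\tau)\mapsto(c_\eps(\tau),\tau)$ shows that it has the complement $b=\omega_x(\partial_\eps c_\eps(\tau),0_\tau)$. In particular,
\begin{equation}\label{eq:end}
b(\eps,1)=\nu\bigl(\partial_\eps\Phi(a_\eps)\bigr).
\end{equation}
So \emph{a variation in $U$ is a homotopy exactly when $\Phi$ is constant along it}. Since $B$ is convex, it follows that $[a]=\pi(\Phi(a))$ for all $a\in U$.

\subsection{Changes of coordinates}

Cover $\CP(A)$ by countably many boxes $U_i$, with associated $N_i$, $\Phi_i$, $\pi_i$ and $\nu_i$. The images of the $\pi_i$ cover $\CG$. By a \emph{transition} we mean a smooth map $h$ from an open subset of some $N_i$ to some $N_j$ such that
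\[ \pi_jh=\pi_i,\qquad \nu_j\circ Th=\nu_i\ \text{ on }T^sN_i . \]
Composites of transitions are transitions.

\begin{lemma}\label{lem:transitions}
There is a countable set $H$ of transitions such that, whenever $\pi_i(n)=\pi_j(n')$, some $h\in H$ sends $n$ to $n'$.
\end{lemma}

\begin{proof}
Take a path in $U_i\cap U_j$, and write it as $a_{x_*,c_*}$ in the coordinates of $U_i$. By Lemma~\ref{lem:box}, it has an open neighborhood in $U_i\cap U_j$ of the form
\[ W=\{a_{x,c} : x\in V',\ \sup|\dot c-\dot c_*|<\delta\}, \]
where $\delta$ is so small that all these $c$ stay in the ball. On the open set $\Phi_i(W)=V'\times\{p:|p-c_*(1)|<\delta\}$, the formula
\[ \sigma(x,p)=a_{x,\;c_*+\tau(p-c_*(1))} \]
defines a smooth section of $\Phi_i$ with values in $W$. Put $h=\Phi_j\sigma$. Then $\pi_jh=[\sigma]=\pi_i$. Applying \eqref{eq:end} in both boxes to the image under $\sigma$ of a vertical curve gives $\nu_j\circ Th=\nu_i$. So $h$ is a transition.

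For $a\in W$, linear interpolation in the coordinate $c$ is a homotopy from $a$ to $\sigma(\Phi_i(a))$ inside $W$. The map $\Phi_j$ is constant along it, so
\[ \Phi_j=h\circ\Phi_i\quad\text{on }W. \]
By second countability, countably many such $W$ cover each $U_i\cap U_j$. Let $H$ consist of all finite composites of the corresponding transitions.

If $\pi_i(n)=\pi_j(n')$, there is a homotopy from a path in $\Phi_i\inv(n)$ to a path in $\Phi_j\inv(n')$. Cut it into finitely many pieces, each inside a box. Along each piece the corresponding $\Phi$ is constant, and each change of box is effected by an element of $H$. The composite sends $n$ to $n'$.
\end{proof}

We can now show that vertical curves in $\CG$ have well-defined velocities in $A$.

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}[(a)]
\item Each $\pi_i$ is a local subduction.
\item If $n_\eps$ and $n'_\eps$ are vertical curves in $N_i$ and $N_j$ with $\pi_i(n_\eps)=\pi_j(n'_\eps)$ for all $\eps$, then $\nu_i(\partial_\eps n_\eps)=\nu_j(\partial_\eps n'_\eps)$.
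\end{enumerate}
\end{proposition}

\begin{proof}
(a) Near a given point, a plot of $\CG$ lifts to a smooth family of paths in some box $U_j$. Composing with $\Phi_j$ lifts it to $N_j$. Composing further with an element of $H$ gives a lift through any prescribed point of $N_i$ in the appropriate fiber.

(b) The countably many sets $S_h=\{\eps : h(n_\eps)=n'_\eps\}$, for $h\in H$, cover the parameter interval. At a non-isolated point of $S_h$, the curves $h(n_\eps)$ and $n'_\eps$ have the same velocity, so the desired equality holds there. A subset of $\RR$ has only countably many isolated points. Hence the equality holds outside a countable set, and so everywhere by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weinstein}}

\begin{proof}
We first show that the diffeological fiber product $\CG\times_MY$, taken along $s$, is quasi-\'etale for every smooth map $f\colon Y\to M$ with $Y$ quasi-\'etale. Take one of the maps $\pi_i$, written $\pi\colon V\times B\to\CG$, and a chart $\kappa\colon Q\to Y$ with $f\kappa(Q)\subseteq V$. Consider
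\[ K\colon Q\times B\to\CG\times_MY,\qquad K(q,p)=\bigl(\pi(f\kappa(q),p),\kappa(q)\bigr). \]
The images of such maps cover $\CG\times_MY$. We check that $K$ is a chart.

(QE1) Lift the two components of a plot to $V\times B$ and to $Q$, using Proposition~\ref{prop:basic}(a) for the first. The second lift and the $B$-component of the first together form the required lift.

(QE2) A curve in a fiber of $K$ has constant $Q$-component, by (QE2) for $\kappa$. Its $B$-component then gives a vertical curve in a fiber of $\pi$. Comparing with a constant curve in Proposition~\ref{prop:basic}(b), we see that $\nu$ annihilates its velocity. So it too is constant.

(QE3) Let $u=(u_1,u_2)$ be a locally defined smooth map from $Q\times B$ to itself with $Ku=K$. Since $\kappa(u_1(q,p))=\kappa(q)$, conditions (QE2) and (QE3) for $\kappa$ show that $\partial_pu_1=0$ and that $\partial_qu_1$ is invertible. Fix $q$ and put $x=f\kappa(q)$. Then $\pi(x,u_2(q,p))=\pi(x,p)$, so Proposition~\ref{prop:basic}(b) gives
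\[ \nu(x,\partial_pu_2(v))=\nu(x,v). \]
Hence $\partial_pu_2$ is injective, and so invertible. The Jacobian of $u$ is block triangular with invertible diagonal blocks, so $u$ is a local diffeomorphism.

Taking $Y=M$ shows that the $\pi_i$ are charts and that $\CG$ is quasi-\'etale. The source is a local subduction, since $x\mapsto\pi_i(x,p)$ provides a local section through any arrow. We have just seen that its fiber products exist in $\QUED$, so it is a $\QUED$-submersion. The target is one too, as it differs from the source by inversion. Thus $\CG$ is a singular Lie groupoid.

It remains to compute its algebroid. By Proposition~\ref{prop:basic}(b), the $\nu_i$ descend to linear isomorphisms
\[ \bar\nu\colon T^s_g\CG\to A_{t(g)},\qquad \bar\nu\circ(\pi_i)_*=\nu_i . \]
If $a_\eps$ is a variation with complement $b$, then \eqref{eq:end} says that
\begin{equation}\label{eq:canonical}
\bar\nu\bigl(\partial_\eps|_{\eps=0}[a_\eps]\bigr)=b(0,1).
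\end{equation}
Every vertical curve is locally of this form, so $\bar\nu$ does not depend on any choices.

Precede each $a_\eps$ by one fixed path. The new complement is zero along that path and is a reparametrization of $b$ afterwards, so $b(0,1)$ does not change. Thus $\bar\nu$ is invariant under right translations. Its restriction $\psi\colon A_\CG\to A$ therefore satisfies
\[ \psi\circ\theta_{N_i}=\nu_i . \]
By Lemma~\ref{lem:descent}, $\psi$ is a Lie algebroid morphism. It covers the identity and is bijective on fibers, so it is an isomorphism. It is natural in $A$ by \eqref{eq:canonical}, because algebroid morphisms preserve variations and their complements.
\end{proof}

\subsection{Paths of class \texorpdfstring{$C^1$}{C1}}\label{sec:C1}

In \cite{CF}, and in the proof given in \cite{V}, $A$-paths are allowed to be of class $C^1$. A smooth family then means one whose derivatives of all orders in the parameters, and the first $\tau$-derivatives of these, are jointly continuous. Complements are defined by \eqref{eq:mc}.

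The argument above applies in this setting, with the paths $c$ of class $C^2$. Indeed, \eqref{eq:lift} preserves the order of differentiability in the parameters and gains one derivative in $\tau$, and \eqref{eq:end} needs only one derivative in $\eps$. The one new point is that the boxes, which are built from smooth curves $\bar a$, still cover $\CP(A)$.

Let $a$ be an $A$-path of class $C^1$ starting at $x_0$, and let smooth curves $\bar a$ converge to $a$ uniformly on $I$. The data $V$, $B$ and $\eta_x$ do not depend on $\bar a$. For $\tau\in I$, the sections $\widehat{\bar a(\tau)}$ are supported in one compact set and are bounded together with their first derivatives on $M$. By \eqref{eq:transport} and Gr\"onwall's inequality, the inverses of the maps $v\mapsto\omega_{x_0}(v,0_\tau)$ are uniformly bounded over a closed ball about $0$ in $B$. Equation \eqref{eq:lift} can be written as
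\[ \omega_{x_0}(\dot c,0_\tau)=\bigl(\widehat{a(\tau)}-\widehat{\bar a(\tau)}\bigr)\bigl(m_{x_0}(c,\tau)\bigr), \]
and the right side tends to zero uniformly. For $\bar a$ close to $a$, the solution therefore stays in that ball on all of $I$, and $a$ lies in the box. So Theorem~\ref{thm:weinstein} holds with either convention.

\end{document}
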